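# A short proof of the weak-$L^p$ bound for the Walsh–Carleson operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Plinio proved that the Walsh–Carleson operator maps $L^p$ to $L^{p,\infty}$ with norm $O(1/(p-1))$ for $1<p\le 2$. We give a short proof that uses no time-frequency analysis and assumes no form of Carleson's theorem. An explicit function of the largest, the smallest and the last partial sum of a finite sequence is subadditive, on average, when two sequences are joined with a random sign. Summing this function over dyadic blocks of a Walsh series gives a supermartingale, and stopping it once gives the theorem.

## 1. Introduction

Let $r_k(z)=(-1)^{\lfloor 2^{k+1}z\rfloor}$, $k\ge0$, be the Rademacher functions on $[0,1)$. For $n=\sum_k n_k2^k$ with $n_k\in\{0,1\}$, the $n$-th Walsh function is $w_n=\prod_k r_k^{n_k}$. Put
$$
\hat f(n)=\int_0^1 fw_n,\qquad S_nf=\sum_{l<n}\hat f(l)w_l,\qquad Wf=\sup_{n\ge1}|S_nf|.
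$$
We write $p'=p/(p-1)$ and $\|h\|_{p,\infty}=\sup_{\lambda>0}\lambda\,|\{|h|>\lambda\}|^{1/p}$. The following is the main theorem of [4], with an explicit constant.

**Theorem.** *For every $1<p\le2$ and every complex-valued $f\in L^p[0,1)$,*
$$
\|Wf\|_{p,\infty}\le 360\,p'\,\|f\|_p\le\frac{720}{p-1}\,\|f\|_p .
$$

### Previous results

Billard [1] adapted Carleson's method to prove that Walsh series of $L^2$ functions converge almost everywhere. Sjölin [12] treated all $p>1$ and obtained the bound $O(1/(p-1))$ for indicator functions.

Di Plinio [4] removed the restriction to indicators, and his proof is the simplest one I know of. It has four stages:

1. reduce $W$ to a linearized sum over bitiles [13], and dualize on a major subset;
2. decompose the bitiles into forests by density;
3. apply to each forest a multi-frequency Calderón–Zygmund decomposition modelled on [9];
4. invoke a forest estimate of Do and Lacey [8].

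The results quoted in these stages carry the time-frequency proof of the $L^2$ theorem. Demeter [5] surveys several proofs of the $L^p$ bounds for $W$, all of which organize bitiles into trees and forests.

For the trigonometric system, the analogue of the Theorem is due to Di Plinio and Fragkos [7]. The recent preprint [10] reaches $L\log L$ for that system by a long entropy argument. The recent extensions of Carleson's theorem to UMD spaces, [3] for Walsh series and [6] for Fourier series, use Clarkson-type two-point inequalities to obtain packing estimates for tiles, and then proceed by tree decompositions.

### What is new

The contribution is the proof, and specifically the concatenation inequality of Lemma 2, which I have not found in the literature. It replaces all four stages above. There is no linearization or duality, there are no tiles, trees, sizes or densities, and no bound for martingale transforms or square functions is used.

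Apart from calculus and optional stopping, the only input is the **Hausdorff–Young inequality** in F. Riesz's form [15, Ch. XII, §2]: if $(\varphi_j)$ is a real orthonormal system on a probability space with $|\varphi_j|\le1$, then
$$
\Big(\sum_j\Big|\int h\varphi_j\Big|^{p'}\Big)^{1/p'}\le\|h\|_p,\qquad 1<p\le2. \tag{1}
$$
This is Riesz–Thorin interpolation between Bessel's inequality and the trivial $L^1\to\ell^\infty$ bound.

Three ideas are borrowed. Proving an inequality by finding a special function that generates a supermartingale is Burkholder's method [2]. Viewing Walsh partial sums through martingales indexed by a tree of frequency blocks goes back to Schipp; see [11, 14]. Stopping when the average of $|f|^p$ becomes large, and exploiting that average locally, is also how the $L^p$ hypothesis enters in [4].

## 2. Two elementary inequalities

Fix an integer $m\ge2$ and set
$$
K=9m,\qquad A=(2K)^{2m},\qquad F(x,a)=(x^2-Ka^2)_+^m\quad(x,a\in\mathbb R),
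$$
where $s_+=\max(s,0)$. Note that $F\ge0$ and $F(-x,-a)=F(x,a)$. We write $\mathbb E_\varepsilon$ for the average over $\varepsilon=\pm1$.

**Lemma 1.** *For all real $x,a,b$ and $\theta\in\{0,1\}$,*
$$
\mathbb E_\varepsilon F(x+\varepsilon\theta b,\,a+\varepsilon b)\le F(x,a)+A\,a^{2m-2}b^2 .
$$

*Proof.* Let
$$
P(t)=(x+\theta t)^2-K(a+t)^2=\alpha+2\beta t-\gamma t^2,
$$
so that $\alpha=x^2-Ka^2$, $\beta=\theta x-Ka$ and $\gamma=K-\theta$. With $g=P_+^m$, the claim is that $\mathbb E_\varepsilon g(\varepsilon b)\le g(0)+Aa^{2m-2}b^2$.

*Case 1: $|x|>K|a|$.* Here $\alpha\ge(1-1/K)x^2>0$ and $|\beta|\le2|x|$, so
$$
\alpha\gamma\ge(K-2)x^2\ge8mx^2\ge2m\beta^2 .
$$
Using $(1+s)_+\le e^s$ and then $\cosh s\le e^{s^2/2}$, we get
$$
\mathbb E_\varepsilon g(\varepsilon b)
\le\alpha^m e^{-m\gamma b^2/\alpha}\cosh\frac{2m\beta b}{\alpha}
\le\alpha^m\exp\Big(\frac{mb^2}{\alpha^2}\,(2m\beta^2-\alpha\gamma)\Big)
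\le\alpha^m=g(0).
$$

*Case 2: $|x|\le K|a|$.* Expanding, and using $(K+1)^2\le2K(K-1)$, we have for every $t$
$$
\tfrac14P'(t)^2+\gamma P(t)=\beta^2+\alpha\gamma=K(x-\theta a)^2\le K(K+1)^2a^2\le2\gamma K^2a^2 .
$$
So wherever $P>0$ we have $P\le2K^2a^2$ and $(P')^2\le8K^3a^2$. Since $P''<0$, at such points
$$
g''\le m^2P^{m-2}(P')^2\le m^2\,2^{m+1}K^{2m-1}a^{2m-2}\le2Aa^{2m-2},
$$
where the last step uses $m^2\le2^mK$. The function $g$ is $C^1$ and piecewise polynomial, and it vanishes wherever $P\le0$. Hence $g(t)-Aa^{2m-2}t^2$ is concave on $\mathbb R$, which gives the claim. ∎

Let $v=(v_1,\dots,v_n)$ be a finite real sequence. Let $x_1$ and $x_2$ be the largest and the smallest of its partial sums $v_1+\dots+v_i$, $1\le i\le n$, and let $a=v_1+\dots+v_n$ be its total. Define
$$
B(v)=F(x_1,a)+F(x_2,a)-A\,a^{2m}. \tag{2}
$$
If $v$ has length one, then $B(v)\le0$, because $F(a,a)=0$. We write $(u,v)$ for the sequence $u$ followed by the sequence $v$.

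**Lemma 2 (concatenation inequality).** *For all nonempty finite real sequences $u$ and $v$,*
$$
\mathbb E_\varepsilon B(u,\varepsilon v)\le B(u)+B(v).
$$

*Proof.* Let $u$ have extreme partial sums $x_1,x_2$ and total $a$. Let $v$ have extreme partial sums $y_1,y_2$ and total $b$. Then $(u,\varepsilon v)$ has total $a+\varepsilon b$, and its extreme partial sums are the first and last entries obtained by sorting the list
$$
x_1,\quad x_2,\quad a+\varepsilon y_1,\quad a+\varepsilon y_2 .
$$
Since $F\ge0$, we may include the other two entries as well. Also $F(a+\varepsilon y_i,a+\varepsilon b)=F(y_i+\varepsilon a,b+\varepsilon a)$. Therefore
$$
B(u,\varepsilon v)\le\sum_{i=1}^2F(x_i,a+\varepsilon b)+\sum_{i=1}^2F(y_i+\varepsilon a,b+\varepsilon a)-A(a+\varepsilon b)^{2m}.
$$
Average over $\varepsilon$. Apply Lemma 1 with $\theta=0$ to the first sum, and with $\theta=1$ and $a,b$ interchanged to the second. This gives
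$$
\mathbb E_\varepsilon B(u,\varepsilon v)-B(u)-B(v)
\le A\Big[a^{2m}+2a^{2m-2}b^2+2a^2b^{2m-2}+b^{2m}-\mathbb E_\varepsilon(a+\varepsilon b)^{2m}\Big].
$$
The bracket is at most $0$, because $\mathbb E_\varepsilon(a+\varepsilon b)^{2m}=\sum_{i=0}^m\binom{2m}{2i}a^{2m-2i}b^{2i}$ and $\binom{2m}{2}\ge6$. (When $m=2$ the two mixed terms coincide, and $2+2\le6$.) ∎

## 3. Proof of the Theorem

Take $m=\lfloor p'\rfloor$, so that $m\ge2$, $2m\ge p'$ and $K\le9p'$. Fix $N\ge1$ and put $W_Nf=\max_{1\le n\le2^N}|S_nf|$. We show that every real $f\in L^p$ satisfies
$$
|\{W_Nf>5K\}|\le2\|f\|_p^p . \tag{3}
$$
We may assume $\|f\|_p\le1$, since otherwise (3) is trivial. Let $E_k$ denote averaging over the dyadic intervals of length $2^{-k}$, and let $Y_k=E_k|f|^p$.

**Step 1: a supermartingale.** For $0\le k\le N$ and $0\le j<2^{N-k}$, define
$$
v_{k,j}(z)=\big(\hat f(j2^k+l)\,w_l(z)\big)_{0\le l<2^k},
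\qquad X_k(z)=\sum_{0\le j<2^{N-k}}B\big(v_{k,j}(z)\big).
$$
Since $w_{2^k+l}=r_kw_l$ for $l<2^k$,
$$
v_{k+1,j}=(v_{k,2j},\;r_k\,v_{k,2j+1}).
$$
On a dyadic interval of length $2^{-k}$, all the sequences $v_{k,j}$ are independent of $z$, while $r_k$ equals $1$ on one half and $-1$ on the other. So Lemma 2 gives $E_kX_{k+1}\le X_k$. The sequences $v_{0,j}$ have length one, so $X_0\le0$. Hence, for every dyadic stopping time $\tau\le N$,
$$
\int X_\tau=\int X_0+\sum_{k<N}\int_{\{\tau>k\}}(X_{k+1}-X_k)\le0. \tag{4}
$$

**Step 2: the totals.** The functions $w_l$, $l<2^k$, form an orthonormal basis of the range of $E_k$, and $w_{j2^k+l}=w_{j2^k}w_l$ for these $l$. So the total of $v_{k,j}$ is
$$
a_{k,j}=\sum_{l<2^k}\hat f(j2^k+l)\,w_l=E_k(fw_{j2^k}).
$$
The functions $w_{j2^k}$ are distinct products of $r_k,r_{k+1},\dots$. They are therefore orthonormal on each dyadic interval of length $2^{-k}$, with normalized measure. Applying (1) on that interval and using $2m\ge p'$, we obtain the pointwise bound
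$$
\sum_j a_{k,j}^{2m}\le\Big(\sum_j|a_{k,j}|^{p'}\Big)^{2m/p'}\le Y_k^{2m/p}. \tag{5}
$$

**Step 3: stopping.** Let $\tau$ be the first $k\le N$ with $Y_k>1$, and let $\tau=N$ if there is none. The sequence $(Y_k)$ is a martingale with $Y_0\le1$ and $Y_{k+1}\le2Y_k$, so
$$
Y_\tau\le2,\qquad \int Y_\tau=\|f\|_p^p .
$$
In particular, the complement of $G=\{Y_\tau\le1\}$ has measure at most $\|f\|_p^p$.

On $G$ we have $\tau=N$, so $X_\tau=B(v_{N,0})$, and $|a_{N,0}|\le1$ by (5). The partial sums of $v_{N,0}$ are $S_1f,\dots,S_{2^N}f$, and one of the two extreme ones has absolute value $W_Nf$. Off $G$ we simply discard the nonnegative terms $F$ in (2). With (5), this shows that everywhere
$$
X_\tau\ge\mathbf 1_G\,\big((W_Nf)^2-K\big)_+^m-A\,Y_\tau^{2m/p}.
$$
Integrate, and use (4) and $Y_\tau\le2$:
$$
\int_G\big((W_Nf)^2-K\big)_+^m\le A\int Y_\tau^{2m/p}\le A\,2^{2m}\int Y_\tau=(4K)^{2m}\|f\|_p^p .
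$$
Where $W_Nf>5K$, the integrand on the left exceeds $(4K)^{2m}$. Hence $|G\cap\{W_Nf>5K\}|\le\|f\|_p^p$. Adding the measure of the complement of $G$ proves (3).

**Conclusion.** Let $N\to\infty$ in (3) and replace $f$ by $f/\lambda$. For real $f$ and all $\lambda>0$ we get
$$
|\{Wf>45p'\lambda\}|\le2\lambda^{-p}\|f\|_p^p .
$$
For complex $f$ we have $Wf\le W(\operatorname{Re}f)+W(\operatorname{Im}f)$, so $|\{Wf>90p'\lambda\}|\le4\lambda^{-p}\|f\|_p^p$. Thus $\|Wf\|_{p,\infty}\le360\,p'\|f\|_p$. ∎

## 4. Remarks

**Why the function has this form.** Burkholder's functions for martingale transforms are concave in the two directions that occur in Lemma 1, but they take negative values. Lemma 2 needs $F\ge0$, so that it can keep all four candidates for the extreme partial sums without knowing which two are selected. Nonnegativity costs the error $Aa^{2m-2}b^2$ in Lemma 1. Since $2m>2$, the mixed terms of $\mathbb E_\varepsilon(a+\varepsilon b)^{2m}$ pay for that error.

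**The strong bounds.** Step 1 holds for every integer $m\ge2$. For real $f\in L^{2m}$, taking $\tau=N$ in (4) gives
$$
\big\|\big((W_Nf)^2-K(E_Nf)^2\big)_+\big\|_m\le4K^2\|E_Nf\|_{2m}^2 .
$$
Hence $\|Wf\|_{2m}\le(4K^2+K)^{1/2}\|f\|_{2m}\le19m\,\|f\|_{2m}$. Marcinkiewicz interpolation with the Theorem then recovers the Billard–Sjölin theorem that $W$ is bounded on $L^p$ for all $1<p<\infty$.

## References

[1] P. Billard, *Sur la convergence presque partout des séries de Fourier–Walsh des fonctions de l'espace $L^2(0,1)$*, Studia Math. 28 (1967), 363–388.

[2] D. L. Burkholder, *Boundary value problems and sharp inequalities for martingale transforms*, Ann. Probab. 12 (1984), 647–702.

[3] J. Chang, Y. Jiao, A. Osękowski and L. Wu, *A variation norm Carleson theorem for Walsh–Fourier series in UMD spaces*, arXiv:2611.40923.

[4] F. Di Plinio, *Weak-$L^p$ bounds for the Carleson and Walsh–Carleson operators*, C. R. Math. Acad. Sci. Paris 352 (2014), 327–331; arXiv:1312.0398.

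[5] C. Demeter, *A guide to Carleson's theorem*, arXiv:1210.0886.

[6] F. Di Plinio, *Carleson's theorem in every UMD space*, arXiv:2612.09966.

[7] F. Di Plinio and A. Fragkos, *The weak-type Carleson theorem via wave packet estimates*, arXiv:2204.08051.

[8] Y. Do and M. T. Lacey, *On the convergence of lacunary Walsh–Fourier series*, Bull. Lond. Math. Soc. 44 (2012), 241–254.

[9] F. Nazarov, R. Oberlin and C. Thiele, *A Calderón–Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain*, Math. Res. Lett. 17 (2010), 529–545.

[10] OpenAI, *Almost-everywhere Fourier convergence in $L\log L$*, preprint, September 2026, github.com/openai/math.

[11] F. Schipp, W. R. Wade and P. Simon, *Walsh Series: An Introduction to Dyadic Harmonic Analysis*, Adam Hilger, 1990.

[12] P. Sjölin, *An inequality of Paley and convergence a.e. of Walsh–Fourier series*, Ark. Mat. 7 (1969), 551–570.

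[13] C. Thiele, *The quartile operator and pointwise convergence of Walsh series*, Trans. Amer. Math. Soc. 352 (2000), 5745–5766.

[14] F. Weisz, *Martingale Hardy Spaces and their Applications in Fourier Analysis*, Lecture Notes in Math. 1568, Springer, 1994.

[15] A. Zygmund, *Trigonometric Series*, Vol. II, 2nd ed., Cambridge University Press, 1959.
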